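\documentclass[12pt]{article}
\usepackage[body={17.5cm,23cm},right=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\D}{{\cal D}}
\newcommand{\Db}{\bar{\cal D}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\p}{\partial}
\newcommand{\sD}{\mathsf D}
\newcommand{\I}{{\cal I}}
\newcommand{\T}{{\cal T}}

\begin{document}

\begin{center}
{\large\bf Non-minimal derivative couplings and inflation in old-minimal supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.3cm}
{\small\noindent\textbf{Abstract}

\noindent
We construct the kinetic coupling to the Einstein tensor in old-minimal supergravity, with linearly realized supersymmetry. The action is local and exactly dual to the new-minimal one. The coupling takes its familiar form in a composite metric, and we show that it cannot do so in the metric of the old-minimal multiplet. The linearized fermions carry no additional modes. A superpotential leads to inflationary models with heavy partner scalars and a supersymmetric Minkowski vacuum.}
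\vspace{0.3cm}\hrule

\section{Gravitational friction and the two minimal supergravities}

An inflaton whose kinetic term couples to the Einstein tensor feels a friction that grows with the expansion rate \cite{GK,GW}. In units $M_P=1$ the simplest model is
\begin{equation}\label{GEF}
e^{-1}{\cal L}=\tfrac12R-\tfrac12\left(g^{mn}-M_*^{-2}G^{mn}\right)\p_m\phi\,\p_n\phi-V(\phi).
\end{equation}
It has second-order field equations \cite{Horndeski}. During inflation the slow-roll parameters are
\begin{equation}\label{sr}
\epsilon=\frac{V'^2}{2QV^2},\qquad \eta=\frac{V''}{QV},\qquad Q=1+\frac{3H^2}{M_*^2},
\end{equation}
so for $Q\gg1$ a steep potential can inflate over a sub-Planckian range of $\phi$.

Farakos, Germani, Kehagias and Saridakis \cite{FGKS} supersymmetrized this coupling in new-minimal supergravity. Dalianis and Farakos added a D-term potential \cite{DF}, and the resulting theory is reviewed in \cite{source}. These works leave three questions.

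The first is whether the coupling exists in old-minimal supergravity. The usual duality between the two formulations \cite{FGKV} is expected to fail when derivatives act on the compensator. Direct attempts did not succeed, and the problem was posed as open in \cite{FGKS}. Yamada and Yokoyama \cite{YY} later obtained all Horndeski Lagrangians from nilpotent superfields, but their action is singular when supersymmetry is restored. The second question concerns the fermions, since the absence of ghosts in \cite{FGKS,DF,source} was checked for the bosons. The third is how to obtain a potential with a vacuum, which the D-term potential of \cite{source} does not have.

We establish the following results. Let $K$ and $\Omega$ be real functions of $n$ neutral chiral superfields $\Phi^i=(A^i,\chi^i,F^i)$, with $K_{i\bar j}>0$ and $\Omega_{i\bar j}\geq0$.
\begin{enumerate}
\item There is a local action for the $\Phi^i$ and the old-minimal multiplet alone whose complete bosonic sector, with the auxiliary fields eliminated, is
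\begin{equation}\label{target}
e^{-1}{\cal L}=\tfrac12R-\left(K_{i\bar j}\,g^{mn}-\Omega_{i\bar j}\,G^{mn}\right)\p_mA^i\p_n\bar A^j .
\end{equation}
Here $g_{mn}$ is a composite Weyl rescaling of the old-minimal metric. The action is dual to the new-minimal one to all orders in $\Omega$ and in the fermions. It is regular in a neighbourhood of vanishing $\p A$ and $F$, and for one field it is regular on every flat FLRW solution with non-negative potential.
\item The rescaling cannot be avoided by another choice of superspace operator.
\item The linearized fermion equations are of first order and carry no additional modes. For the model (\ref{GEF}) their modes have positive norm during slow roll.
\item With one more chiral superfield, any potential $V=f^2$ with $f$ real analytic can be realized. All the other scalars can be made heavy during inflation, and the zeros of $f$ are supersymmetric Minkowski vacua.
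\end{enumerate}

\section{The old-minimal derivative coupling and the F-term potential}

We use the old-minimal superspace of \cite{BK}. Its torsion superfields ${\cal R}$ and ${\cal G}_{\alpha\ad}$ satisfy $\Db^\ad{\cal G}_{\alpha\ad}=\D_\alpha{\cal R}$. We have $\{\D_\alpha,\Db_\ad\}=-2i\D_{\alpha\ad}$ and $X^{\alpha\ad}Y_{\alpha\ad}=-2X^aY_a$. A bare $\int$ stands for $\int d^4x\,d^4\theta\,E$. For a real scalar $X$ define
\begin{equation}
W_\alpha(X)=-\tfrac14(\Db^2-4{\cal R})\D_\alpha X,\qquad \sD(X)=-\tfrac12\D^\alpha W_\alpha(X).
\end{equation}
The superfield $\sD(X)$ is real linear, and $\int X\,\sD(Y)=\int Y\,\sD(X)$.

Let $\Upsilon$ be the chiral compensator and $U>0$ an unconstrained real superfield. Under a super-Weyl transformation with chiral parameter $\tau$ they scale as $e^\tau\Upsilon$ and $e^{\tau+\bar\tau}U$. We introduce
\begin{equation}\label{defs}
u=\ln\frac{U}{\Upsilon\bar\Upsilon},\qquad
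E_{\alpha\ad}=\tfrac12\Big({\cal G}_{\alpha\ad}+U^{1/2}[\D_\alpha,\Db_\ad]U^{-1/2}\Big),\qquad
J_{\alpha\ad}=\Omega_{i\bar j}\D_\alpha\Phi^i\Db_\ad\bar\Phi^j .
\end{equation}
The real super-Weyl transformation that sets $U=1$ leads to $U(1)$ superspace, with derivatives $\nabla_A$ and torsions (see Section 2.2 of \cite{KR})
\begin{equation}\label{U1}
{\cal R}'=-\tfrac14U^{-3/2}(\Db^2-4{\cal R})U,\qquad {\cal G}'_{\alpha\ad}=2U^{-1/2}E_{\alpha\ad},\qquad X'_\alpha=-3U^{-3/4}W_\alpha(u).
\end{equation}
They obey $X'_\alpha=\nabla_\alpha{\cal R}'-\bar\nabla^\ad{\cal G}'_{\alpha\ad}$. If $U$ is linear then ${\cal R}'=0$, and this is new-minimal superspace. In that case $E_{\alpha\ad}$ is the Einstein superfield and $V_{\rm R}=-\frac32u$ is the R-symmetry gauge multiplet, both normalized as in \cite{source}.

Our starting point is the action
\begin{equation}\label{master}
I=\int\Big\{U(3u-3+K)+\tfrac12E^{\alpha\ad}J_{\alpha\ad}+\tfrac32\,u\,\sD(\Omega)\Big\}.
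\end{equation}
It is super-Weyl invariant, because $u$ is inert, $E_{\alpha\ad}$ and $J_{\alpha\ad}$ each scale like $U^{1/2}$, and $\sD(\Omega)$ scales like $U$. For $\Omega=0$ it is the standard first-order action connecting the two minimal supergravities \cite{FGKV,BK}.

\paragraph{The new-minimal side.}
The compensator enters (\ref{master}) only through $\ln\Upsilon+\ln\bar\Upsilon$, which multiplies $3U+\frac32\sD(\Omega)$. Since $\sD(\Omega)$ is linear, varying $\Upsilon$ makes $U$ linear. We then go to the gauge $U=1$, where (\ref{U1}) gives $\bar\nabla^\ad E_{\alpha\ad}=\frac32W_\alpha(u)$. Integration by parts yields
\begin{equation}
\int E^{\alpha\ad}\bar\nabla_\ad\nabla_\alpha\Omega=\tfrac32\int W^\alpha(u)\nabla_\alpha\Omega=3\int u\,\sD(\Omega).
\end{equation}
On the other hand, the chain rule gives
\begin{equation}\label{chain}
\bar\nabla_\ad\nabla_\alpha\Omega=-J_{\alpha\ad}-2i\,\Omega_i\nabla_{\alpha\ad}\Phi^i .
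\end{equation}
Combining the two relations we obtain
\begin{equation}\label{new}
I=\int\Big\{-2V_{\rm R}+K+E^a\vartheta_a\Big\},\qquad \vartheta_a=i\,\Omega_i\nabla_a\Phi^i+c.c.
\end{equation}
For $K=\bar\Phi\Phi$ and $\Omega=\bar\Phi\Phi/M_*^2$ this is precisely the theory of \cite{FGKS,source}.

The bosonic sector of $\int E^a\vartheta_a$ is given in Section 4.1 of \cite{FGKS} for $\Omega=|h(\Phi)|^2$ with $h$ holomorphic. The action is linear in $\Omega$ and involves finitely many of its derivatives, and the functions $|h|^2$ span all real polynomials. That result therefore extends to any $\Omega$. The bosonic Lagrangian is (\ref{target}) plus
\begin{equation}\label{aux}
K_{i\bar j}F^i\bar F^j+2\big(1+\Omega_{i\bar j}F^i\bar F^j\big){\cal A}_mH^m+H^m{\cal Y}_m .
\end{equation}
Here ${\cal A}_m$ is the R-symmetry gauge field, $H^m$ is the dual field strength of the auxiliary two-form, and ${\cal Y}_m$ does not contain ${\cal A}_m$. Varying ${\cal A}_m$ gives $H^m=0$. Then $F^i=0$, and (\ref{target}) is all that remains.

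\paragraph{The old-minimal side.}
We now return to (\ref{master}), set $\Upsilon=1$, and eliminate $u$ instead. In this gauge
\begin{equation}
2E_{\alpha\ad}={\cal G}_{\alpha\ad}-\tfrac12[\D_\alpha,\Db_\ad]u+\tfrac12\D_\alpha u\,\Db_\ad u .
\end{equation}
After integrating the middle term by parts, the action becomes
\begin{equation}\label{old1}
I[u]=\int\Big\{P(u)-u\,\Xi+\tfrac14{\cal G}^{\alpha\ad}J_{\alpha\ad}+\tfrac18J^{\alpha\ad}\D_\alpha u\,\Db_\ad u\Big\},
\end{equation}
where
\begin{equation}
P(u)=e^u(3u-3+K),\qquad \Xi=\tfrac18[\D_\alpha,\Db_\ad]J^{\alpha\ad}-\tfrac32\sD(\Omega).
\end{equation}
At vanishing fermions one has
\[
[\D_\alpha,\Db_\ad]J^{\alpha\ad}|=16\,\Omega_{i\bar j}(2F^i\bar F^j-\p A^i\!\cdot\!\p\bar A^j),\qquad
\sD(\Omega)|=2\,\Omega_{i\bar j}(F^i\bar F^j-\p A^i\!\cdot\!\p\bar A^j),
\]
so that
\begin{equation}\label{Xi}
\Xi|=\Omega_{i\bar j}\big(g_{\rm old}^{mn}\p_mA^i\p_n\bar A^j+F^i\bar F^j\big).
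\end{equation}
The equation of motion for $u$ is
\begin{equation}\label{ueq}
{\cal B}(u)\equiv P'(u)-\Xi-\tfrac18\T u=0,\qquad
\T u=\D_\alpha\big(J^{\alpha\ad}\Db_\ad u\big)-\Db_\ad\big(J^{\alpha\ad}\D_\alpha u\big).
\end{equation}
This is a differential equation, which is the expected obstruction to the duality. It nevertheless has a local solution, because every derivative of $u$ is multiplied by an undifferentiated matter fermion. A similar use of nilpotency is familiar from the supersymmetric Born--Infeld action \cite{BG}.

Let $\I$ be the ideal generated by the $4n$ anticommuting superfields $\D_\alpha\Phi^i$ and $\Db_\ad\bar\Phi^i$. It has three properties:
\begin{itemize}
\item $\I^{4n+1}=0$;
\item a spinor derivative maps $\I^p$ into $\I^{p-1}$;
\item $J_{\alpha\ad}\in\I^2$.
\end{itemize}
It follows that $\T$ maps every superfield into $\I$, and maps each $\I^p$ into itself.

Write an element of $\I^p$ as $\sum_r\omega_rc_r$, where $\omega_r$ runs over the monomials of degree $p$ in the generators. A derivative that acts on $c_r$ or on $\Omega_{i\bar j}$ does not lower the degree. Modulo $\I^{p+1}$, both derivatives in $\T$ must therefore act on generators, which they replace by $\D^2\Phi$, $\D_a\Phi$ or their conjugates. Thus
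\begin{equation}\label{Tp}
\T\sum_r\omega_rc_r=\sum_r\omega_r(\T_p\,c)_r\quad{\rm mod}\ \I^{p+1},
\end{equation}
where $\T_p$ is a finite matrix containing no differential operator. Its entries are proportional to $\Omega_{i\bar j}$ and quadratic in $\D^2\Phi$, $\D_a\Phi$ and their conjugates. Also $\T_0=0$.

We first solve the algebraic equation $P'(u_0)=e^{u_0}(3u_0+K)=\Xi$. With ${\rm W}$ the principal branch of the Lambert function,
\begin{equation}\label{u0}
u_0=-\tfrac13K+{\rm W}\big(\tfrac13e^{K/3}\,\Xi\big).
\end{equation}
Put $\kappa=P''(u_0)$. We work in the domain where
\begin{equation}\label{domain}
\det\big(\kappa-\tfrac18\T_p\big)\neq0,\qquad p=0,\dots,4n .
\end{equation}
This domain contains a neighbourhood of $\p A=F=0$, where $\T_p=0$ and $\kappa=3e^{-K/3}$.

The error ${\cal B}(u_0)=-\frac18\T u_0$ lies in $\I$. Suppose that $u_{p-1}-u_0\in\I$ and that ${\cal B}(u_{p-1})=\sum_r\omega_rc_r\in\I^p$. Define
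\begin{equation}\label{rec}
u_p=u_{p-1}+\delta,\qquad \delta=-\sum_r\omega_r\Big[\big(\kappa-\tfrac18\T_p\big)^{-1}c\Big]_r .
\end{equation}
Since $\delta^2\in\I^{p+1}$ and $P''(u_{p-1})=\kappa$ modulo $\I$, equation (\ref{Tp}) gives
\[
{\cal B}(u_p)={\cal B}(u_{p-1})+\big(\kappa-\tfrac18\T\big)\delta=0\quad{\rm mod}\ \I^{p+1}.
\]
After $4n$ steps the error vanishes identically. So $u_{4n}$ solves (\ref{ueq}) exactly, and it contains finitely many covariant derivatives.

The solution is unique on the chosen branch. The difference $d$ of two solutions obeys $\tilde\kappa d=\frac18\T d$, where $\tilde\kappa$ has the same numerical part as $\kappa$. Hence $d\in\I$. If $d\in\I^p$, its class in $\I^p/\I^{p+1}$ is annihilated by $\tilde\kappa-\frac18\T_p$. By the Cayley--Hamilton theorem the inverse of this matrix is a polynomial in $\T_p$, so it acts on the quotient, and $d\in\I^{p+1}$. Therefore $d=0$. In particular the solution equals its complex conjugate.

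The superfield $u$ is thus auxiliary, and the old-minimal action is
\begin{equation}\label{old2}
I_{\rm old}=I[u_{4n}]=I[u_{2n}].
\end{equation}
The last equality holds because $I$ is stationary at $u_{4n}$, so a change in $\I^{2n+1}$ affects it only by terms in $\I^{4n+2}=0$. For one chiral superfield two steps of (\ref{rec}) are enough. To first order in $\Omega$,
\begin{equation}
I_{\rm old}=\int\Big\{-3e^{-K/3}+\tfrac12E^{\alpha\ad}J_{\alpha\ad}\big|_{U=e^{-K/3}}-\tfrac12K\,\sD(\Omega)\Big\}+{\cal O}(\Omega^2).
\end{equation}
The actions (\ref{new}) and (\ref{old2}) both descend from (\ref{master}). As in the two-derivative duality, their solutions correspond locally, up to a constant R-symmetry rotation. The metrics are related by
\begin{equation}\label{Weyl}
g_{mn}=e^{u|}\,g^{\rm old}_{mn},\qquad 3u|+K=\rho,\qquad \rho\equiv\Omega_{i\bar j}\,g^{mn}\p_mA^i\p_n\bar A^j ,
\end{equation}
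at vanishing fermions and $F^i$.

\paragraph{The domain for one field.}
Take $n=1$, $F=0$ and $\p_m\bar A$ parallel to $\p_mA$, as in a homogeneous cosmology. Modulo higher powers of $\I$, the derivations $a=\D^\alpha\Phi\,\D_\alpha$ and $b=\Db^\ad\bar\Phi\,\Db_\ad$ act on the generators by
\[
a\,\Db_\ad\bar\Phi=-2i\,\D^\alpha\Phi\;\p_{\alpha\ad}\bar A,\qquad
b\,\D_\alpha\Phi=-2i\,\Db^\ad\bar\Phi\;\p_{\alpha\ad}A,\qquad a\,\D_\alpha\Phi=b\,\Db_\ad\bar\Phi=0 .
\]
Equation (\ref{ueq}) gives $\T_p=-\Omega_{\Phi\bar\Phi}(ab+ba)$. On $\D_\alpha\Phi$ one finds $ab=-4g_{\rm old}^{mn}\p_mA\p_n\bar A$.

Up to normalization, $a$ and $b$ are therefore the ladder operators of an $sl(2)$ under which the generators form two doublets. The monomials have spin $j\leq1$, so the anticommutator of the normalized operators has eigenvalues $\nu=2[j(j+1)-m^2]\in\{0,1,2,4\}$. The eigenvalues of $\T_p$ are then $4e^u\rho\,\nu$. With $\kappa=e^u(3+\rho)$, those of $\kappa-\frac18\T_p$ are
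\begin{equation}\label{eig}
e^u(3+\rho),\qquad e^u(3+\tfrac12\rho),\qquad 3e^u,\qquad e^u(3-\rho).
\end{equation}
The action is regular for $|\rho|<3$. In a flat universe with potential $V\geq0$ the Friedmann equation is
\begin{equation}
3H^2=\big(K_{\Phi\bar\Phi}+9H^2\Omega_{\Phi\bar\Phi}\big)|\dot A|^2+V .
\end{equation}
It implies $-\frac13<\rho\leq0$, so the whole evolution lies inside the domain.

This calculation also checks our coefficients. The terms quadratic in $H_m$ found in \cite{FGKS} are $-(3+\rho)H_mH^m+2\Omega_{\Phi\bar\Phi}|H^m\p_mA|^2$. Their transverse and longitudinal eigenvalues are $-(3+\rho)$ and $-(3-\rho)$, in agreement with (\ref{eig}).

\paragraph{Why the metric is composite.}
Consider any real four-derivative invariant $\int{\cal O}$, with ${\cal O}$ a covariant old-minimal superfield linear in $\Phi$ and in $\bar\Phi$. Such operators were studied in \cite{BGreen}. Set the fermions and auxiliary fields to zero, and suppose that the result vanishes in flat space. We claim that, to first order in the curvature of $g^{\rm old}$, it equals
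\begin{equation}\label{nogo}
c_1\big(R^{mn}-\tfrac13Rg^{mn}\big)\p_mA\p_n\bar A+R\,\big(c_2\bar A\Box A+c.c.\big).
\end{equation}

The operator ${\cal O}$ has dimension two. Up to integration by parts, the only such operator without torsion superfields is $\bar\Phi\D^a\D_a\Phi$. It gives $|\Box A|^2$ and is excluded. Terms quadratic in the torsions do not contribute at this order, and the Weyl superfield cannot be contracted to a scalar of this dimension. Removing all derivatives from the torsion leaves
\[
{\cal G}^{\alpha\ad}\D_\alpha\Phi\Db_\ad\bar\Phi,\qquad {\cal G}^a\bar\Phi\D_a\Phi,\qquad {\cal R}\bar\Phi\D^2\Phi,\qquad {\cal R}\Phi\Db^2\bar\Phi
\]
and their conjugates. The second reduces to the first and third by (\ref{chain}) and the Bianchi identity. The fourth carries R-charge, so all its bosonic terms contain an auxiliary field. The third gives $R\bar A\Box A$. For the first, the $\theta\bar\theta$ component of ${\cal G}_a$ is proportional to $R_{ab}-\frac16Rg_{ab}$. It is contracted with $\p^aA\p^b\bar A+\p^bA\p^a\bar A-g^{ab}|\p A|^2$, which gives the $c_1$ term. This proves the claim.

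To obtain $G^{mn}\p_mA\p_n\bar A$ one would need $c_1=1$, as perturbations with $R=0$ show. Conformal perturbations then require $c_2\bar A\Box A+c.c.=-\frac16|\p A|^2$ identically, which is impossible. This accounts for the failure of the direct attempts. The missing term $\frac16R|\p A|^2$ is exactly the one generated by the factor $e^{\rho/3}$ in (\ref{Weyl}). Gradient-dependent rescalings of this kind are known to hide second-order dynamics in scalar-tensor theories \cite{ZGB}.

\paragraph{The fermions.}
We use the new-minimal variables and expand around a bosonic solution with $H_m=F^i=0$. In the quadratic fermion action the auxiliary fields can be set to their background values.

Give dimension $1$ to a derivative and $\frac12$ to a fermion, so that the coupling has dimension four. By (\ref{master}), each of its terms contains two differentiated chiral superfields and a curvature multiplet. A $\chi\chi$ term contains $G_{mn}$ or the field strength of ${\cal A}_m$. A term with two gravitini contains two factors of $\p A$. In both cases at most one derivative is left for the fermions.

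Only the gravitino--$\chi$ mixing can contain two derivatives, and this part is fixed by the linearized theory. Since $E^a$ is linear, it is proportional to $D^\alpha E^a\,\bar D^2D_\alpha\vartheta_a+c.c.$ For $\Omega=\bar\Phi\Phi$ one has
\begin{equation}
\bar D^2D_\alpha\vartheta_a|\;\propto\;\bar\chi^\ad\,\p_a\p_{\alpha\ad}A-\p_a\bar\chi^\ad\,\p_{\alpha\ad}A ,
\end{equation}
and a general $\Omega$ follows by linearity as before. The derivative on $\bar\chi$ is contracted with $D^\alpha E^a$, which is the Rarita--Schwinger operator and is identically conserved. One integration by parts removes it. In terms of real components $\Psi$ the action is therefore of first order,
\begin{equation}
{\cal L}_2=i\Psi^T\Gamma^m\p_m\Psi+i\Psi^T{\sf m}\,\Psi ,
\end{equation}
with symmetric matrices $\Gamma^m$.

The constraint structure now follows from local supersymmetry, as in ordinary supergravity \cite{DKS}. The linearized equations are invariant under $\delta\psi_m=\p_m\varepsilon+\dots$, and no other variation contains a derivative of $\varepsilon$. The coefficient of $\ddot\varepsilon$ shows that the $\psi_0$ column of $\Gamma^0$ vanishes, and by symmetry so does the $\psi_0$ row. The $\psi_0$ equation then contains no time derivative. Its variation could contain $\dot\varepsilon$ only through $\psi_0$ itself, so $\psi_0$ does not appear in it. Hence $\psi_0$ is a Lagrange multiplier, and there are no more fermionic modes than in two-derivative supergravity.

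The sign of the norm can be read from $\Gamma^0$, restricted to the remaining fields. The coefficient of $\dot\varepsilon$ in their equations shows that the $\psi_0$ constraint is orthogonality to the pure gauge modes with respect to $\Gamma^0$. The gauge modes satisfy the constraint, so they are null. On a flat FLRW background, at each non-zero momentum, they span a four-dimensional null subspace ${\cal N}$, and the physical modes form ${\cal N}^\perp/{\cal N}$. For $\Omega=0$ the form $\Gamma^0$ is non-degenerate with exactly four negative directions, those of $\gamma^i\psi_i$. As long as this signature persists, ${\cal N}^\perp/{\cal N}$ is positive definite.

Take $K=\bar\Phi\Phi$, $\Omega=\bar\Phi\Phi/M_*^2$ and a real background $A=\phi/\sqrt2$. The product of the $\theta\bar\theta$ components of $E^a$ and $\vartheta_a$ gives $\frac i2M_*^{-2}G^{ab}\bar\chi\bar\sigma_a\p_b\chi$, as in \cite{FGKS}. This multiplies the $\chi\chi$ block of $\Gamma^0$ by $1+3H^2/2M_*^2$. By the counting above, the other entries change by terms of order $\dot\phi^2/M_*^2$ in the gravitino block and of order $H\dot\phi/M_*^2$ and $\ddot\phi/M_*^2$ in the mixed block. After $\chi$ is normalized, all of these are at most of order $|\dot\phi|/M_*$ when $|\ddot\phi|\lesssim H|\dot\phi|$. In slow roll $\dot\phi^2/M_*^2\lesssim\frac23\epsilon$. For small $\epsilon$ the signature is therefore unchanged, and no fermion is a ghost.

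\paragraph{The potential.}
The elimination of $u$ used only that $P$ contains no derivatives of $u$. The gauge sector of \cite{source} can thus be included, with $K\to K+2\xi V_g$ for a vector multiplet $V_g$ and the usual gauge transformation of $\Upsilon$.

For an F-term potential we take $n=1$ and use a stabilizer superfield $S$ \cite{stab}, scaling as $e^{3\tau}S$. We add to (\ref{master})
\begin{equation}\label{IS}
I_S=\int U^{-2}{\cal Z}(\Phi,\bar\Phi)\,S\bar S+\Big(\int d^4x\,d^2\theta\,{\cal E}\,S f(\Phi)+c.c.\Big),\qquad {\cal Z}>0 .
\end{equation}
On the old-minimal side this is an ordinary superpotential, and $P$ gains the term $e^{-2u}{\cal Z}S\bar S$. Equation (\ref{u0}) is replaced by the nearby root of $P'=\Xi$, and (\ref{eig}) is unchanged at $S=0$.

Since (\ref{IS}) does not contain $\Upsilon$, the duality still holds. On the new-minimal side $S$ has R-charge two, and the standard tensor calculus \cite{FS} gives, at $H_m=0$,
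\begin{equation}\label{LS}
\begin{split}
e^{-1}{\cal L}_S={}&{\cal Z}\big(|F_S|^2-|D_mS|^2-\tfrac12R|S|^2\big)+{\cal Z}_{\Phi\bar\Phi}|S|^2\big(|F|^2-|\p A|^2\big)\\
&+\big[fF_S+f'SF+{\cal Z}_\Phi S\,(F\bar F_S-\p_mA\,D^m\bar S)+c.c.\big].
\end{split}
\end{equation}
The only R-charged bosons are $S$ and $F$, so $S=F=0$ is a consistent truncation. On it the ${\cal A}_m$ equation still gives $H_m=0$. Eliminating $F_S$ leaves (\ref{target}) with the potential
\begin{equation}\label{pot}
{\cal V}=\frac{|f(A)|^2}{{\cal Z}(A,\bar A)} .
\end{equation}
Around any solution with $S=F=0$, the coupling of $\delta{\cal A}_m$ to $S$ is of cubic order. At quadratic order $\delta{\cal A}_m$ still imposes $\delta H_m=0$. The field $F$ remains algebraic and $S$ obeys a second-order equation. The analysis of the fermions is unchanged, since (\ref{IS}) is a two-derivative action. The linear perturbations therefore contain no additional modes.

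We do not claim more than this in the presence of $S$. Beyond linear order its R-current sources $H_m$ and produces higher-derivative vertices, as observed for R-charged fields in \cite{FGKS}. These must be treated perturbatively. An arbitrary superpotential $W(\Phi)$ can also be added to (\ref{old2}) without spoiling supersymmetry or locality, but our arguments on ghosts do not cover it. We have not lifted the restriction that $\Phi$ be gauge neutral.

\section{Examples of F-term inflation and comparison with the CMB}

We write $A=(\phi+i\beta)/\sqrt2$ and take $K=\bar\Phi\Phi$ and $\Omega=\bar\Phi\Phi/M_*^2$. The friction acts equally on $\phi$ and $\beta$, so during inflation $m_\beta^2={\cal V}_{\beta\beta}/Q$.

This has a consequence for the D-term models of \cite{source}. There $1/{\cal V}$ is the real part of a holomorphic function. A non-constant ${\cal V}$ then has no local minimum, and on the trajectory $\beta=0$ it satisfies ${\cal V}_{\phi\phi}+{\cal V}_{\beta\beta}=2{\cal V}_\phi^2/{\cal V}$. It follows that
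\begin{equation}
m_\beta^2=3H^2(4\epsilon-\eta).
\end{equation}
The partner of the inflaton is light whenever slow roll holds, for every gauge kinetic function.

The potential (\ref{pot}) is free of this restriction. Let $f$ be real on the real axis, and choose
\begin{equation}
{\cal Z}=\exp\big[\tfrac12\gamma(\Phi-\bar\Phi)^2\big],\qquad {\cal Z}|=e^{-\gamma\beta^2},\qquad\gamma>0 .
\end{equation}
The truncation $\beta=S=0$ is exactly (\ref{GEF}), with $V(\phi)=f(\phi/\sqrt2)^2$. On it ${\cal A}_m$ is pure gauge, and the fluctuations of $\beta$ and $S$ decouple from the inflaton and the metric. The field $S$ has a canonical kinetic term. The time and space derivatives of $\beta$ have coefficients $Q$ and $Q+2\dot H/M_*^2$, both positive during inflation. Expanding (\ref{pot}), and eliminating $F$ from (\ref{LS}) with ${\cal Z}_\Phi=0$ and ${\cal Z}_{\Phi\bar\Phi}=-\gamma$, we find
\begin{equation}
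m_S^2=6H^2+3\dot H+\frac{V'^2}{2V}+\frac\gamma2\dot\phi^2,\qquad
m_\beta^2=\frac1Q\Big(2\gamma V+\frac{V'^2}{V}-V''\Big).
\end{equation}
The stabilizer has $m_S^2>3H^2$ whenever the expansion accelerates. In slow roll $m_\beta^2/H^2\simeq6\gamma/Q+3(2\epsilon-\eta)$, so $\beta$ is heavy for $\gamma\gtrsim Q$. At a simple zero of $f$ all auxiliary fields vanish. This is a supersymmetric Minkowski vacuum in which $\phi$, $\beta$ and $S$ have the common mass $\sqrt{V''}$.

The scalar and tensor spectra are those of (\ref{GEF}). For $Q\gg1$ they are given at leading order by \cite{GW}
\begin{equation}
{\cal P}_\zeta=\frac{V}{24\pi^2\epsilon},\qquad n_s-1=2\eta-8\epsilon,\qquad r=16\epsilon .
\end{equation}
Potentials that fit current data within (\ref{GEF}) are known \cite{ACTNMDC}, and the construction above supplies their supergravity embedding whenever $\sqrt V$ is analytic along the trajectory. As an illustration take
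\begin{equation}
f=\frac{\sqrt{2V_0}\,\Phi}{\sqrt{2\Phi^2+\mu^2}}\quad\Rightarrow\quad V=V_0\,\frac{\phi^2}{\phi^2+\mu^2}.
\end{equation}
Put $x=\phi^2/\mu^2$ and $\tilde\mu=\mu\sqrt{V_0}/M_*$. With $Q\simeq V/M_*^2$, and neglecting the contribution of the end point, the number of e-folds is $N=\int QV\,d\phi/V'=\tilde\mu^2x^2/8$. Equation (\ref{sr}) gives $\epsilon=1/[4N(1+x)]$ and $\eta=(1-3x)\epsilon$. Hence
\begin{equation}
n_s=1-\frac{3}{2N},\qquad r=\frac{4}{N\big(1+\sqrt{8N}/\tilde\mu\big)} .
\end{equation}

For $N=55$ we obtain $n_s=0.973$, to be compared with $0.9743\pm0.0034$ from the combination of Planck, ACT and DESI \cite{ACT}. The bound $r<0.036$ \cite{BK18}, which excludes the value $r=0.16$ of the exponential example in \cite{source}, is satisfied for $\tilde\mu\lesssim20$. For $\tilde\mu=1$ we have $r\simeq3.3\times10^{-3}$, and ${\cal P}_\zeta=2.1\times10^{-9}$ fixes $V_0\simeq1.1\times10^{-10}$. The choice $\mu=10^{-2}$ then gives $M_*\simeq10^{-7}$ and $\phi\simeq0.05$ at horizon exit, well below the Planck scale.

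These statements concern the inflationary phase and the vacuum. The model (\ref{GEF}) can develop a gradient instability while the inflaton oscillates at high friction \cite{Ema}, and our embedding inherits this property. The function $\Omega$ allows the coupling to be switched off near the vacuum, but we have not studied reheating.

\end{document}
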